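\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\ws}{\mathbf{w}}
\newcommand{\ps}{\mathbf{p}}
\newcommand{\vs}{\mathbf{v}}
\newcommand{\xs}{\mathbf{x}}
\newcommand{\ys}{\mathbf{y}}
\newcommand{\zs}{\mathbf{z}}
\newcommand{\frs}{\mathfrak{s}}
\newcommand{\frA}{\mathfrak{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\CF}{\mathit{CF}}
\newcommand{\HF}{\mathit{HF}}
\renewcommand{\d}{\partial}
\DeclareMathOperator{\Cl}{Cl}
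\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}

\title{Clifford algebras and the Heegaard Floer graph TQFT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how Zemke's graph cobordism maps depend on the ribbon graph. The maps factor through a Clifford algebra built from the first homology of the cobordism, and the element assigned to a graph is given by a closed formula in the intersection form of its ribbon surface. We find all the linear relations which the maps satisfy universally. It follows that a fixed cobordism supports only finitely many graph cobordism maps, up to powers of $U$. We also construct a version of the TQFT which needs no ribbon structure when each boundary component has at most two basepoints, and prove that none exists for three.
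\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Ozsv\'ath and Szab\'o \cite{OSDisks,OSTriangles} assigned Heegaard Floer complexes to closed, connected 3-manifolds, and maps to connected cobordisms between them. Zemke extended their TQFT to possibly disconnected 3-manifolds with several basepoints. In his theory a cobordism contains a graph which ends on the basepoints. The graph carries a \emph{ribbon structure}, that is, a cyclic order of the edges at each vertex.

\begin{thm}[{\cite[Theorems A and C]{Z}}]\label{thm:Z}
A ribbon graph cobordism $(W,\Gamma)\colon(Y_0,\ws_0)\to(Y_1,\ws_1)$ with a $\Spin^c$ structure $\frs$ induces chain maps
\[
F^A_{W,\Gamma,\frs},\ F^B_{W,\Gamma,\frs}\colon \CF^-(Y_0,\ws_0,\frs|_{Y_0})\to \CF^-(Y_1,\ws_1,\frs|_{Y_1}).
\]
Their $\F[U]$-equivariant homotopy classes are invariant under diffeomorphisms of $(W,\Gamma)$, and they obey the $\Spin^c$ composition law.
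\end{thm}

Zemke later strengthened the invariance statement: ribbon-equivalent graphs induce the same maps \cite[Corollary D]{ZLink}. This still leaves infinitely many decorations of every cobordism.

This paper has two aims. The first is to find exactly what the maps remember about $\Gamma$. The answer is a finite amount of homological data, from which the maps can be computed by a formula. The second is to decide when the ribbon structure is needed at all.

We write $R=\F[U]$. As in Theorem~\ref{thm:Z}, every basepoint is assigned the same variable $U$, every component of $Y_i$ contains a basepoint, and every component of $W$ meets $\Gamma$. We set $\ws=\ws_0\cup\ws_1$. The $R$-module of homotopy classes of $R$-linear chain maps between the two complexes in Theorem~\ref{thm:Z} is denoted $\Mor(W,\frs)$.

\subsection{The Clifford TQFT}

If $X$ is a compact manifold or a finite graph, and $\ps\subset X$ is finite, put
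\[
H(X,\ps):=\bigl(H_1(X,\ps;\Z)/\Tors\bigr)\otimes\F .
\]
For $p\in\ps$, let $\d_p x\in\F$ be the coefficient of $p$ in the boundary of $x$. The function
\[
q(x):=\tfrac12\,\#\{p\in\ps:\d_px\neq0\}\pmod 2
\]
is a quadratic form. Let $\Cl(X,\ps)$ be the $R$-algebra generated by the vector space $H(X,\ps)$, with relations $x^2=Uq(x)$. It is a free module of rank $2^r$, where $r=\dim H(X,\ps)$.

A ribbon graph $\Gamma\subset W$ thickens abstractly to an oriented surface $S$, with $\ws\subset\d S$. On $H(\Gamma,\ws)=H_1(S,\ws;\F)$ there is a bilinear form
\[
\theta_\Gamma(x,y):=x\cdot y^+,
\]
where $y^+$ is obtained by sliding the endpoints of $y$ slightly in the positive direction of $\d S$. We call $\Gamma$ \emph{anchored} if $H_0(\Gamma,\ws)\to H_0(W,\ws)$ is an isomorphism. When $W$ has no closed component, this says that each component of $\Gamma$ contains a basepoint.

Let $i\colon H(\Gamma,\ws)\to H(W,\ws)$ be induced by inclusion. If $\Gamma$ is anchored, choose a basis $x_1,\dots,x_k$ of $H(\Gamma,\ws)$ and define
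\begin{equation}\label{eq:psi}
\psi(\Gamma):=\sum_{M}U^{|M|}\prod_{\{a<b\}\in M}\theta_\Gamma(x_a,x_b)\prod_{l\text{ unmatched}}i(x_l)\ \in\Cl(W,\ws).
\end{equation}
Here $M$ runs over the sets of pairwise disjoint two-element subsets of $\{1,\dots,k\}$, and the last product is taken in increasing order. We will see that the basis does not matter. If $\Gamma$ is not anchored, set $\psi(\Gamma):=0$.

Our main result is the following:

\begin{mainthm}\label{thm:A}
Suppose $W$ is a cobordism from $(Y_0,\ws_0)$ to $(Y_1,\ws_1)$ and $\frs\in\Spin^c(W)$. There is a unique $R$-linear map
\[
\bF_{W,\frs}\colon\Cl(W,\ws)\to\Mor(W,\frs)
\]
such that every ribbon graph $\Gamma\subset W$ with $\Gamma\cap\d W=\ws$ satisfies
\[
F^A_{W,\Gamma,\frs}\simeq\bF_{W,\frs}(\psi(\Gamma)).
\]
The map $\bF_{W,\frs}$ is natural under diffeomorphisms of $(W,\ws)$. The same formula computes $F^B_{W,\Gamma,\frs}$, with $\theta_\Gamma$ replaced by its transpose.
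\end{mainthm}

For example, suppose $W$ is connected, each $Y_i$ is connected with one basepoint, and $\lambda$ is a path joining the basepoints. Every element of $\Cl(W,\ws)$ is $a\lambda+a'$, with $a,a'\in R\otimes\Lambda^*H(W,\emptyset)$. The construction will show that $\bF_{W,\frs}(a\lambda)$ is the Ozsv\'ath--Szab\'o map with the homology action of $a$ inserted, and that $\bF_{W,\frs}(a')\simeq\Phi\circ\bF_{W,\frs}(a'\lambda)$, where $\Phi$ is the $U$-derivative of the differential. So in this case the Ozsv\'ath--Szab\'o maps determine the map of every graph.

In Section~\ref{sec:comp} we define a composition $c_2\circ c_1$ of Clifford elements, by multiplying them and then contracting along the intermediate basepoints. With it, the maps $\bF_{W,\frs}$ form a TQFT in which no graphs appear:

\begin{mainthm}\label{thm:B}
If $W=W_2\circ W_1$, then
\[
\bF_{W_2,\frs_2}(c_2)\circ\bF_{W_1,\frs_1}(c_1)\simeq\sum_{\frs|_{W_1}=\frs_1,\ \frs|_{W_2}=\frs_2}\bF_{W,\frs}(c_2\circ c_1).
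\]
\end{mainthm}

\subsection{Classifying the graph cobordism maps}

Call a component of $\d S$ \emph{free} if it contains no basepoint. Let $K=\ker i$, and let $K^\perp$ be its orthogonal complement for $\theta_\Gamma$. The form $\theta_\Gamma$ descends to a form $\bar\theta_\Gamma$ on the subspace $V_\Gamma:=i(K^\perp)$ of $H(W,\ws)$.

\begin{mainthm}\label{thm:C}
Suppose $W$ has no closed component.
\begin{enumerate}
\item The element $\psi(\Gamma)$ is zero if and only if the classes of the free circles are linearly dependent in $H(W,\ws)$.
\item Two non-zero elements $\psi(\Gamma)$ and $\psi(\Gamma')$ are equal if and only if
\[
\chi(\Gamma)=\chi(\Gamma'),\qquad V_\Gamma=V_{\Gamma'}\qquad\text{and}\qquad\bar\theta_\Gamma=\bar\theta_{\Gamma'}.
\]
\item Let $r=\dim H(W,\ws)$. For each $\frs$ there is a list of $\prod_{j=0}^{r-1}(1+2^j)$ maps such that every non-zero $F^A_{W,\Gamma,\frs}$ is a power of $U$ times a map on the list.
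\end{enumerate}
\end{mainthm}

\begin{maincor}\label{cor:D}
Suppose $W$ has no closed component and $b_1(W)=0$. If $\d S$ has a free circle, then $F^A_{W,\Gamma,\frs}\simeq0$. Otherwise the map depends on $\Gamma$ only through $\chi(\Gamma)$ and the permutation of $\ws$ which sends a basepoint to the next one along $\d S$.
\end{maincor}

In particular, graphs with the same map may have ribbon surfaces which are not homeomorphic.

Next, we show that Theorem~\ref{thm:A} accounts for all universal relations except one explicit family. For a component $Z$ of $\d W$, let $\iota_Z$ be the derivation of $\Cl(W,\ws)$ which extends the functional $\d_Z:=\sum_{w\in\ws\cap Z}\d_w$. Put
\[
\cN(W,\ws):=\sum_Z U\cdot\im(\iota_Z).
\]

\begin{mainthm}\label{thm:E}
\leavevmode
\begin{enumerate}
\item If $\frs|_{\d W}$ is torsion, then $\bF_{W,\frs}$ vanishes on $\cN(W,\ws)$. The same is true for every $\frs$ after the complexes are tensored with $\F[[U]]$.
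\item Prescribe $b_1$, the numbers of incoming and outgoing boundary components (not both zero), and the number of basepoints on each. There is a connected $(W,\ws,\frs)$ with these data, and with $\frs|_{\d W}$ torsion, such that
\[
\ker\bF_{W,\frs}=\cN(W,\ws).
\]
If there is one boundary component, we may take $W=\natural^{b_1}(S^1\times B^3)$.
\end{enumerate}
\end{mainthm}

When $\d W$ is connected, $\cN(W,\ws)=0$. Hence in $\natural^{b}(S^1\times B^3)$ the criteria of Theorem~\ref{thm:C} are necessary as well as sufficient for a map to vanish, or for two maps to agree.

\subsection{Removing the ribbon structure}

The maps $F^A$ and $F^B$ do depend on the cyclic orders. With few basepoints, they can be corrected to maps which do not.

\begin{mainthm}\label{thm:F}
Work over $\F[[U]]$, or over $\F[U]$ with $\Spin^c$ structures which are torsion on all 3-manifolds involved.
\begin{enumerate}
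\item Consider 3-manifolds with at most two basepoints on each component, and cobordisms between them decorated by graphs with no ribbon structure. There are maps $F^\circ_{W,\Gamma,\frs}$ which are diffeomorphism invariants, take disjoint unions to tensor products, and obey the $\Spin^c$ composition law. They agree with $F^A$ if $\Gamma$ is a disjoint union of arcs with endpoints in $\ws$. For every $\Gamma$ and every ribbon structure, they agree with $F^A$ after setting $U=0$.
\item If three basepoints are allowed on a component, then no diffeomorphism invariant of graphs without ribbon structure agrees with $F^A$ after setting $U=0$.
\end{enumerate}
\end{mainthm}

\subsection{Outline of the construction}

Zemke's maps are built from handle maps, relative homology maps $A_\lambda$, and free-stabilization maps $S^\pm_v$. The relations among the $A_\lambda$ are those of a Clifford algebra. We observe that placing a Clifford element between $S_v^-$ and $S_v^+$ contracts it with $\d_v$. A graph therefore acts by the product of its edges, contracted at its interior vertices. This product is a top exterior class, written in the normal ordering given by the intersection form of $S$. Contracting it yields \eqref{eq:psi}. Finally, a weighted count of holomorphic triangles shows that only the homology of $W$ matters, and not that of a level set.

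\subsection{Further commentary}

Several special cases of our results are known. The closest earlier work is \cite{ZGradings}. In Section 9 of that paper, Zemke computes the maps of some simple graphs in terms of the homology action. He also attaches the element $\prod_j(U+A_j\wedge B_j)$ to a surface with one boundary circle, and proves that it is independent of the symplectic basis. Formula \eqref{eq:psi} extends this element to all ribbon surfaces and all configurations of basepoints. Individual relations among graph cobordism maps appear in \cite[Section 4]{ZDuality}. For the pair of pants, Hendricks, Manolescu and Zemke \cite{HMZ} found the correction term $U\Phi\otimes\Phi$ and proved that it is null-homotopic on graded complexes. Our proof of Theorem~\ref{thm:E}(1) adapts their argument.

The hat flavor has a graph TQFT with no ribbon structures \cite{ZHat}, and Theorem~\ref{thm:F} describes how far this persists on the minus flavor. Modulo $U$, our element $\psi(\Gamma)$ is the image of a top exterior class. This parallels Fink's description of the Honda--Kazez--Mati\'c TQFT of surfaces by exterior algebras \cite{Fink}. The algebra in Section~\ref{sec:alg} is classical in substance: it consists of Chevalley's identification of Clifford and exterior algebras \cite{Chevalley}, Wick's formula, and fermionic Gaussian integration.

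We do not treat signs. Functoriality over $\Z$ has been announced by Abouzaid and Manolescu \cite{AM}.

\subsection{Outline of the paper}

Sections~\ref{sec:alg} and~\ref{sec:graphs} contain the algebra and the combinatorics. In Section~\ref{sec:action} we pass to Floer complexes. Theorems~\ref{thm:A} and~\ref{thm:B} are proven in Sections~\ref{sec:constr} and~\ref{sec:comp}. Sections~\ref{sec:class}, \ref{sec:rel} and~\ref{sec:free} contain the proofs of Theorems~\ref{thm:C}, \ref{thm:E} and~\ref{thm:F}, respectively.

\section{Algebraic preliminaries}\label{sec:alg}

\subsection{Normal ordering}

Let $V$ be a finite dimensional $\F$-vector space with a quadratic form $q$. Let $\Cl(V)$ be the $R$-algebra generated by $V$, with relations $x^2=Uq(x)$. By a \emph{form} on $V$ we always mean a bilinear form $\theta$ with $\theta(x,x)=q(x)$. Forms exist, and any two differ by an alternating bilinear form. Every form satisfies
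\begin{equation}\label{eq:polar}
\theta(x,y)+\theta(y,x)=q(x+y)+q(x)+q(y).
\end{equation}

A functional $\xi\in V^*$ extends to an $R$-linear derivation $\iota_\xi$ of $\Cl(V)$, and also to one of $R\otimes\Lambda^*V$. These \emph{contractions} commute and square to zero. A linear map $f\colon V\to V'$ which preserves $q$ induces an algebra map $f_*$, and $\iota_\xi f_*=f_*\iota_{\xi\circ f}$.

Given a form $\theta$, the rule
\[
x\cdot\omega:=x\wedge\omega+U\iota_{\theta(x,-)}\omega
\]
satisfies $x\cdot(x\cdot\omega)=Uq(x)\omega$, so it makes $R\otimes\Lambda^*V$ a $\Cl(V)$-module. The ordered monomials in a basis of $V$ span $\Cl(V)$. The map $c\mapsto c\cdot1$ sends each of them to the corresponding wedge product plus shorter terms. Hence these monomials are a basis, and $c\mapsto c\cdot 1$ is an isomorphism of $R$-modules. Its inverse is the \emph{normal ordering}
\[
N_\theta\colon R\otimes\Lambda^*V\to\Cl(V).
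\]
By definition,
\begin{equation}\label{eq:rec}
N_\theta(x\wedge\omega)=xN_\theta(\omega)+UN_\theta(\iota_{\theta(x,-)}\omega).
\end{equation}
Induction on $k$ then gives Wick's formula, with $M$ as in \eqref{eq:psi}:
\begin{equation}\label{eq:wick}
N_\theta(x_1\wedge\dots\wedge x_k)=\sum_MU^{|M|}\prod_{\{a<b\}\in M}\theta(x_a,x_b)\prod_{l\text{ unmatched}}x_l .
\end{equation}
In particular, normal ordering is natural for linear maps which preserve the forms. It also commutes with each $\iota_\xi$. Indeed, on both modules $\iota_\xi$ kills $1$, and its commutator with the action of $x$ is $\xi(x)$.

The top exterior power of $V$ has a unique non-zero element. We write
\[
[V,\theta]\in\Cl(V)
\]
for its normal ordering. For a subspace $V_0\subset V$, we use the restricted form and regard $[V_0,\theta]$ as an element of $\Cl(V_0)\subset\Cl(V)$.

\begin{lem}\label{lem:alg}
Let $\theta$ be a form on $V$.
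\begin{enumerate}
\item Let $\xi_1,\dots,\xi_n\in V^*$ have common kernel $V_0$, and put $D=\iota_{\xi_1}\cdots\iota_{\xi_n}$. If the $\xi_j$ are dependent, then $D=0$. If they are independent, then
\[
D[V,\theta]=[V_0,\theta],\qquad \im D=\bigcap_j\ker\iota_{\xi_j}=\Cl(V_0),\qquad\ker D=\sum_j\im\iota_{\xi_j}.
\]
\item If $V=V_2\oplus V_1$ and $\theta(V_2,V_1)=0$, then $[V,\theta]=[V_2,\theta][V_1,\theta]$.
\item If $\alpha=\xi\wedge\eta$, that is, $\alpha(x,y)=\xi(x)\eta(y)+\eta(x)\xi(y)$, then $N_{\theta+\alpha}=(1+U\iota_\xi\iota_\eta)N_\theta$.
\end{enumerate}
\end{lem}

\begin{proof}
The statements in (1) hold in the exterior algebra, and $N_\theta$ commutes with contractions. Part (2) follows from \eqref{eq:wick}, on listing a basis of $V_2$ before a basis of $V_1$.

For (3), let $P=1+U\iota_\xi\iota_\eta$ act on $R\otimes\Lambda^*V$. It is an involution which fixes $1$ and commutes with contractions. The Leibniz rule gives
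\[
P(x\wedge\omega)=x\wedge P\omega+U\iota_{\alpha(x,-)}P\omega .
\]
Thus $P$ carries the module structure for $\theta$ to the one for $\theta+\alpha$. It follows that $N_{\theta+\alpha}=N_\theta P$.
\end{proof}

\subsection{Pushing forward}

Let $i\colon V\to H$ be a linear map which preserves $q$. Let $K$ be its kernel, and let $\theta$ be a form on $V$. If $k\in K$, then $\theta(k,k)=0$, and $\theta(k,-)=\theta(-,k)$ by \eqref{eq:polar}. So $K^\perp$ is unambiguous, and $\theta|_{K^\perp}$ descends to a form $\bar\theta$ on $\bar V:=i(K^\perp)$.

\begin{lem}\label{lem:push}
If some non-zero $k\in K$ has $\theta(k,-)=0$, then $i_*[V,\theta]=0$. Otherwise,
\[
i_*[V,\theta]=U^d\,[\bar V,\bar\theta]\neq0,\qquad\text{where }2d=\dim V-\dim\bar V,
\]
and this element of $\Cl(H)$ determines $d$, $\bar V$ and $\bar\theta$.
\end{lem}

\begin{proof}
We use induction on $\dim V$. The formula is clear if $K=0$. Otherwise, pick $0\ne k\in K$ and a complement $V_1$ to $\langle k\rangle$. Since $i(k)=0$, equation \eqref{eq:rec} gives
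\[
i_*[V,\theta]=U\,i_*\iota_{\theta(k,-)}[V_1,\theta].
\]
This proves the first claim.

Suppose now that no non-zero element of $K$ is orthogonal to $V$. Put $V_2=V_1\cap k^\perp$ and $K_2=K\cap V_2$, so that $k^\perp=\langle k\rangle\oplus V_2$. By Lemma~\ref{lem:alg}(1), $i_*[V,\theta]=Ui_*[V_2,\theta]$.

The space $V_2$ satisfies the same hypothesis as $V$. Indeed, suppose $k_2\in K_2$ is non-zero and orthogonal to $V_2$. Then $\theta(k_2,-)$ vanishes on the hyperplane $k^\perp$, so one of $k_2$ and $k_2+k$ is orthogonal to $V$, a contradiction.

We claim that $V_1$ can be chosen so that $V_2$ gives the same pair $(\bar V,\bar\theta)$ as $V$. If $K\subset k^\perp$, then $K=\langle k\rangle\oplus K_2$ and $K^\perp=\langle k\rangle\oplus(V_2\cap K_2^\perp)$, so any $V_1$ will do. If instead $\theta(k,k')=1$ for some $k'\in K$, take $V_1=(k')^\perp$. Then $K=\langle k,k'\rangle\oplus K_2$ and $K^\perp=V_2\cap K_2^\perp$. This proves the claim, and the formula follows by induction.

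Finally, $[\bar V,\bar\theta]$ reduces modulo $U$ to the top exterior class of $\bar V$. So $U^d[\bar V,\bar\theta]$ is non-zero and determines $d$ and $\bar V$. For a basis $x_1,\dots,x_n$ of $\bar V$, the coefficients of the monomials of length $n-2$ in \eqref{eq:wick} give $\bar\theta(x_a,x_b)$ for $a<b$. The remaining values are determined by $q$.
\end{proof}

\section{Graphs and Clifford algebras}\label{sec:graphs}

\subsection{Forgetting points}

Let $\ps\subset\ps'$ be finite subsets of $X$. In the exact sequence
\[
0\to H_1(X,\ps;\Z)\to H_1(X,\ps';\Z)\to\Z^{\ps'\setminus\ps}\to H_0(X,\ps;\Z),
\]
the last two groups are free. Hence $H(X,\ps)$ is identified with the subspace of $H(X,\ps')$ on which $\d_v=0$ for all $v\in\ps'\setminus\ps$.

Form $\vs\subset\ps'\setminus\ps$ by omitting one point from each component of $X$ which meets $\ps'$ but not $\ps$. The functionals $\d_v$, $v\in\vs$, are independent, with common kernel $H(X,\ps)$. Writing $\iota_v$ for contraction with $\d_v$, we define
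\[
\textstyle\int:=\prod_{v\in\vs}\iota_v\colon\Cl(X,\ps')\to\Cl(X,\ps).
\]
The choice of omitted points does not matter, since the $\iota_v$ for the points of $\ps'$ in one component sum to zero.

\begin{define}
Let $\Gamma\subset X$ be a graph which meets every component of $X$. Let $\ps\subset\Gamma$ be finite, and let $\theta$ be any form on $H(\Gamma,\ps)$. We call $(\Gamma,\ps)$ \emph{anchored} if $H_0(\Gamma,\ps)\to H_0(X,\ps)$ is an isomorphism. In that case we put
\[
\psi(\Gamma,\ps,\theta):=i_*[H(\Gamma,\ps),\theta]\in\Cl(X,\ps).
\]
Otherwise we put $\psi(\Gamma,\ps,\theta):=0$.
\end{define}

\begin{lem}\label{lem:int}
If $\ps\subset\ps'\subset\Gamma$ and $\theta$ is a form on $H(\Gamma,\ps')$, then $\int\psi(\Gamma,\ps',\theta)=\psi(\Gamma,\ps,\theta)$.
\end{lem}

\begin{proof}
If $(\Gamma,\ps)$ is anchored, then so is $(\Gamma,\ps')$. Thus both sides vanish unless $(\Gamma,\ps')$ is anchored, which we now assume. On $H(\Gamma,\ps')$, the linear relations among the $\d_v$, $v\in\ps'$, are spanned by the sums over the components of $\Gamma$. So the $\d_v$ with $v\in\vs$ are independent there exactly when every component of $\Gamma$ which meets $\ps'$ contains a point of $\ps$ or an omitted point. This is the condition that $(\Gamma,\ps)$ be anchored. When it holds, their common kernel is $H(\Gamma,\ps)$. Now apply Lemma~\ref{lem:alg}(1).
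\end{proof}

\subsection{The form of a ribbon graph}

Let $\Gamma$ be a ribbon graph, with a set $\ws$ of distinguished vertices of valence 1. The surface $S$ has a disk for each vertex and a band for each edge. We orient it so that the cyclic orders agree with the boundary orientations of the disks. We regard a class $x\in H(\Gamma,\ws)$ as a 1-chain, and write $x_a$ for its coefficient on an edge or half-edge $a$.

\begin{lem}\label{lem:theta}
Choose at each vertex a linear order of the half-edges which lifts the cyclic order. Then
\begin{equation}\label{eq:theta}
\theta_\Gamma(x,y)=\sum_{\text{edges }e}x_ey_e+\sum_{\text{vertices }v}\ \sum_{a<b\text{ at }v}x_ay_b .
\end{equation}
Moreover, the right side defines a form $\tilde\theta$ on the space $H(\Gamma,V(\Gamma))$ of all 1-chains.
\end{lem}

\begin{proof}
Draw $x$ and $y^+$ so that, on the attaching interval of each band, the position of the $y$-strand comes just before that of the $x$-strand, in the orientation of the boundary of the vertex disk. In a band used by both, the strands cross once. In the disk of a point of $\ws$ they need not cross. In any other disk we have two systems of chords. Their crossing number is, modulo 2, the number of pairs in which an endpoint of an $x$-chord precedes an endpoint of a $y$-chord. This is $\sum_{a<b}x_ay_b$, which proves \eqref{eq:theta}.

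Now let $x$ be any chain. Suppose it has $n$ edges, and $n_v$ half-edges at $v$. Then $\sum_vn_v=2n$, so modulo 2,
\[
\tilde\theta(x,x)=n+\sum_v\binom{n_v}{2}=n+\sum_v\lfloor n_v/2\rfloor=\tfrac12\#\{v:n_v\text{ odd}\}=q(x).\qedhere
\]
\end{proof}

Thus $\theta_\Gamma$ is a form. By \eqref{eq:wick}, the element defined in \eqref{eq:psi} is $\psi(\Gamma)=\psi(\Gamma,\ws,\theta_\Gamma)$, so it is independent of the basis. Formula \eqref{eq:theta} also shows that reversing the cyclic orders transposes $\theta_\Gamma$.

\begin{prop}\label{prop:edges}
Suppose that no edge of $\Gamma\subset X$ is a loop. Let $e_1,\dots,e_n$ be an ordering of the edges which lifts the cyclic order at each vertex. Then
\[
\psi(\Gamma)=\textstyle\int e_n\cdots e_1,
\]
where the product is taken in $\Cl(X,V(\Gamma))$ and $\int$ maps to $\Cl(X,\ws)$.
\end{prop}

\begin{proof}
Use the given ordering to define $\tilde\theta$. Then $\tilde\theta(e_b,e_a)=0$ for $b>a$. By Lemma~\ref{lem:alg}(2), $e_n\cdots e_1=\psi(\Gamma,V(\Gamma),\tilde\theta)$. Apply Lemmas~\ref{lem:int} and~\ref{lem:theta}.
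\end{proof}

\begin{lem}\label{lem:span}
The elements $\psi(\Gamma)$, for ribbon graphs $\Gamma\subset W$ with $\Gamma\cap\d W=\ws$, span $\Cl(W,\ws)$.
\end{lem}

\begin{proof}
We may assume that $W$ is connected. Suppose first that $\ws$ contains a point $w_*$. Choose a basis $h_1,\dots,h_r$ of $H(W,\ws)$ which consists of loops, together with one arc from $w_*$ to each other basepoint. For $I\subset\{1,\dots,r\}$, form a graph $\Gamma_I$ as follows. Join $w_*$ by a short edge to an interior vertex $v$. Attach at $v$ a loop or an arc representing $h_j$, for each $j\in I$. At each unused basepoint, attach a short edge with a free end.

For any ribbon structure, \eqref{eq:psi} shows that $\psi(\Gamma_I)$ is $\prod_{j\in I}h_j$ plus shorter monomials. So these elements form a basis. If $W$ is closed, the same argument applies, with the edge from $v$ to $w_*$ replaced by an edge with a free end.
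\end{proof}

\section{Clifford action}\label{sec:action}

\subsection{Relations from the graph TQFT}

Let $Y$ be a connected 3-manifold with a non-empty set of basepoints $\ps$. We omit $\Spin^c$ structures from the notation. Three kinds of maps on $\CF^-(Y,\ps)$ are constructed in \cite{Z}. The map $A_\lambda$ is attached to a loop, or to a path between two basepoints. It counts the disks $\phi$ of the differential with a weight $a(\lambda,\phi)$, the intersection number of $\lambda$ with the $\alpha$-boundary of the domain of $\phi$. The maps $S_v^+$ and $S^-_v$ add and remove a basepoint $v$. The map $\Phi_v$ is obtained by giving each basepoint its own variable, differentiating the differential with respect to $U_v$, and then setting all variables equal to $U$.

We use the following results of \cite{Z}, with the numbering of its revised arXiv version.

\begin{enumerate}[label=(Z\arabic*)]
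\item\label{Z1} (Lemmas 5.1 and 5.3--5.6, Proposition 5.8.) The chain map $A_\lambda$ is additive in $\lambda$. Up to homotopy it depends only on $[\lambda]\in H_1(Y,\ps;\Z)/\Tors$, and $A_\lambda^2\simeq Uq(\lambda)$. For paths, $A_\lambda A_\mu+A_\mu A_\lambda\simeq U\cdot|\d\lambda\cap\d\mu|$.
\item\label{Z2} (Lemmas 6.13, 6.15 and 7.10, Proposition 6.14.) Up to homotopy, free-stabilization maps at distinct points commute, and $S_v^\pm$ commutes with $A_\lambda$ if $v\notin\d\lambda$. Also $S_v^-S_v^+\simeq0$. If $\lambda$ joins $v$ to another basepoint, then $S_v^-A_\lambda S_v^+\simeq\id$.
\item\label{Z3} (Lemmas 14.15--14.17.) If $v$ is not the only basepoint, then $\Phi_v\simeq S_v^+S_v^-$. For a path $\lambda$, we have $\Phi_vA_\lambda+A_\lambda\Phi_v\simeq(\d_v\lambda)\id$. Up to homotopy, $\Phi_v$ commutes with $S^\pm_{v'}$ for $v'\ne v$.
\item\label{Z4} (Lemmas 5.10, 8.11 and 8.13, Theorem 6.7.) Up to homotopy, the 1-, 2- and 3-handle maps commute with $S_v^\pm$ and $A_\lambda$, when $v$ and $\lambda$ avoid the attaching spheres.
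\end{enumerate}

The handle maps also commute with each $\Phi_v$ up to homotopy. To see this, note that they are chain maps before the variables are identified, and differentiate the chain map equation with respect to $U_v$.

By \ref{Z1}, the maps $A_\lambda$ extend to an algebra homomorphism $c\mapsto A(c)$ from $\Cl(Y,\ps)$ to the homotopy classes of endomorphisms of $\CF^-(Y,\ps)$. If $|\ps|\ge2$, then paths span $H(Y,\ps)$, so \ref{Z3} gives
\begin{equation}\label{eq:PhiA}
\Phi_vA(c)+A(c)\Phi_v\simeq A(\iota_vc).
\end{equation}
For a path $\lambda$ from $v$ to another basepoint, \ref{Z3} also gives
\begin{equation}\label{eq:split}
\id\simeq A_\lambda S_v^+S_v^-+S_v^+S_v^-A_\lambda .
\end{equation}

\subsection{Computing the graph action map}

\begin{lem}\label{lem:sandwich}
If $v\notin\ps$ and $c\in\Cl(Y,\ps\cup\{v\})$, then $S_v^-A(c)S_v^+\simeq A(\iota_vc)$.
\end{lem}

\begin{proof}
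Choose a path $\lambda$ from $v$ to $\ps$. Write $c=c_0+c_1\lambda$ with $c_0,c_1\in\Cl(Y,\ps)$, so that $\iota_vc=c_1$. By \ref{Z2},
\[
S_v^-A(c)S_v^+\simeq A(c_0)S_v^-S_v^++A(c_1)S_v^-A_\lambda S_v^+\simeq A(c_1).\qedhere
\]
\end{proof}

We write $S^\pm_{\vs}$ for the composition of the maps $S_v^\pm$ over $v\in\vs$.

\begin{prop}\label{prop:flow}
Let $\Gamma\subset Y$ be an embedded ribbon flow-graph from $\ws_0$ to $\ws_1$, where $\ws_0$ and $\ws_1$ are disjoint and non-empty. Its graph action map satisfies
\[
\frA_\Gamma\simeq S^-_{\ws_0}\,A(\psi(\Gamma))\,S^+_{\ws_1},
\]
where $\psi(\Gamma)\in\Cl(Y,\ws_0\cup\ws_1)$.
\end{prop}

\begin{proof}
The map $\frA_\Gamma$ is defined in \cite[Section 7.1]{Z} by subdividing $\Gamma$ and cutting it into elementary pieces. Subdivision does not change $\psi(\Gamma)$, and the subdivided graph has no loop edges. The definition expresses $\frA_\Gamma$ as a word with the following properties:
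\begin{itemize}
\item Each edge $e$ contributes one letter $A_e$. Read from right to left, these letters give an ordering $e_1,\dots,e_n$ which lifts the cyclic orders.
\item Each vertex $v\notin\ws_0$ contributes one letter $S_v^+$, to the right of the letters of all edges at $v$.
\item Each vertex $v\notin\ws_1$ contributes one letter $S_v^-$, to the left of the letters of all edges at $v$.
\end{itemize}
By \ref{Z2}, we may move every $S_v^+$ to the right end of the word, and every $S_v^-$ to the left end. If $\vs$ is the set of interior vertices, we obtain
\[
\frA_\Gamma\simeq S^-_{\ws_0}S^-_{\vs}\,A(e_n\cdots e_1)\,S^+_{\vs}S^+_{\ws_1}.
\]
Now apply Lemma~\ref{lem:sandwich} to each $v\in\vs$, and then Proposition~\ref{prop:edges}.
\end{proof}

\subsection{Loops and 2-handles}

The next lemma is a multi-pointed, chain level version of the fact that $H_1(W)/\Tors$ acts on the cobordism maps of Ozsv\'ath and Szab\'o \cite{OSTriangles}. The idea of weighting triangles is theirs.

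\begin{lem}\label{lem:torsion}
Let $G\colon\CF^-(Y,\ps)\to\CF^-(Y',\ps)$ be the map for a 2-handle cobordism $X$ and a $\Spin^c$ structure $\frs$. If $\gamma\subset Y$ is a loop which is torsion in $H_1(X;\Z)$, then $GA_\gamma\simeq0$.
\end{lem}

\begin{proof}
If $|\ps|\ge2$, then \eqref{eq:split}, \ref{Z1}, \ref{Z2} and \ref{Z4} give
\[
GA_\gamma\simeq A_\lambda S_v^+(GA_\gamma)S_v^-+S_v^+(GA_\gamma)S_v^-A_\lambda,
\]
where the maps in parentheses use the basepoints $\ps\setminus\{v\}$. So we may assume that there is a single basepoint $w$.

The map $G$ counts triangles on a Heegaard triple $(\Sigma,\boldsymbol\alpha,\boldsymbol\beta,\boldsymbol\beta',w)$, with one corner at a cycle $\Theta\in\mathbb T_\beta\cap\mathbb T_{\beta'}$. The group $H_1(X;\Z)$ is the quotient of $H_1(\Sigma;\Z)$ by the curves of all three families. Represent $\gamma$ by a curve on $\Sigma$.

Let $\mathcal T$ be the set of homotopy classes of triangles, with arbitrary corners, which represent $\frs$. If it is empty, then $G=0$. Otherwise fix $T_0\in\mathcal T$. By \cite[Proposition 8.5]{OSDisks}, each $T\in\mathcal T$ can be written as $T_0+\phi_1+\phi_2+\phi_3$. Here $\phi_1$, $\phi_2$ and $\phi_3$ are classes of disks for $(\boldsymbol\alpha,\boldsymbol\beta)$, $(\boldsymbol\beta,\boldsymbol\beta')$ and $(\boldsymbol\alpha,\boldsymbol\beta')$. Put
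\[
m(T):=a(\gamma,\phi_1)\in\F .
\]

We check that this is well defined. Two such expressions for $T$ differ by domains $P_1,P_2,P_3$ which sum to zero, and whose boundaries are combinations of whole curves. Therefore
\[
\d P_1=a+b,\qquad\d P_2=-b+b',\qquad\d P_3=-a-b',
\]
where $a$, $b$ and $b'$ are combinations of curves in $\boldsymbol\alpha$, $\boldsymbol\beta$ and $\boldsymbol\beta'$. The class $[a]=-[b]=-[b']\in H_1(\Sigma;\Z)$ has zero intersection with the curves of all three families. A non-zero multiple of $\gamma$ lies in their span, so $\gamma\cdot a=0$. Thus $a(\gamma,P_1)=0$, as required.

Define
\[
J(\xs):=\sum_{\zs}\ \sum_{\substack{T\in\mathcal T\cap\pi_2(\xs,\Theta,\zs)\\ \mu(T)=0}}m(T)\,\#\mathcal M(T)\,U^{n_w(T)}\,\zs .
\]
Count the ends of the moduli spaces of index 1 triangles, with weights $m(T)U^{n_w(T)}$. Splitting off an $(\boldsymbol\alpha,\boldsymbol\beta)$-disk $\phi$ changes $m$ by $a(\gamma,\phi)$. Splitting off a disk at either of the other corners leaves $m$ unchanged. The ends at $\Theta$ cancel, since $\Theta$ is a cycle. The remaining ends give $GA_\gamma=\d J+J\d$.
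\end{proof}

\section{Constructing the Clifford TQFT}\label{sec:constr}

Under disjoint union, the Clifford algebras, the elements $\psi(\Gamma)$ and the maps of \cite{Z} are all given by tensor products over $R$. We therefore assume in this section that $W$ is connected. Along with Theorem~\ref{thm:A}, we prove the following:

\begin{prop}\label{prop:module}
Let $c\in\Cl(W,\ws)$.
\begin{enumerate}
\item If $w\in\ws_0$, then $\bF_{W,\frs}(\iota_wc)\simeq\bF_{W,\frs}(c)\Phi_w$. If $w\in\ws_1$, then $\bF_{W,\frs}(\iota_wc)\simeq\Phi_w\bF_{W,\frs}(c)$.
\item If $h\in H(Y_1,\ws_1)$, then $\bF_{W,\frs}(hc)\simeq A(h)\bF_{W,\frs}(c)$.
\item If a basepoint $v$ is added to $Y_1$, then the map assigned to $c\in\Cl(W,\ws)\subset\Cl(W,\ws\cup\{v\})$ becomes $S_v^+\bF_{W,\frs}(c)$.
\end{enumerate}
\end{prop}

\subsection{Cobordisms with both ends non-empty}\label{sec:ends}

Suppose that $Y_0$ and $Y_1$ are non-empty. Fix a decomposition of $W$ into 1-, 2- and 3-handles, attached in this order. Let $G_1$, $G_2$ and $G_3$ be the maps for the handles of each index. Let $Y$ be the level set between the 1-handles and the 2-handles. It is connected, since $W$ is.

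Fix a generic gradient-like vector field. Its flow carries the points of $\ws$ to distinct points of $Y$, which we also call $\ws$. We obtain a map
\[
j\colon H(Y,\ws)\to H(W,\ws)
\]
which preserves each $\d_w$. Let $X\subset W$ be the 2-handle cobordism. Then $W$ is obtained from $X$ by attaching 3-handles on both sides. So $H_1(Y;\Z)$ surjects onto $H_1(X;\Z)\cong H_1(W;\Z)$. It follows that $j$ is onto, and that its kernel is spanned by loops which are torsion in $H_1(X;\Z)$. These loops are central in $\Cl(Y,\ws)$, and they generate the kernel of $j_*$ as an ideal.

For $c\in\Cl(Y,\ws)$, we define
\begin{equation}\label{eq:def}
\bF_{W,\frs}(j_*c):=G_3\,G_2\,S^-_{\ws_0}\,A(c)\,S^+_{\ws_1}\,G_1 .
\end{equation}
If $c=\gamma c'$ for one of the above loops $\gamma$, we can move $A_\gamma$ past $S^-_{\ws_0}$. The right side then vanishes by Lemma~\ref{lem:torsion}. Hence $\bF_{W,\frs}$ is well defined.

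Let $\Gamma\subset W$ be a ribbon graph. A small isotopy relative to $\d W$ changes neither $\psi(\Gamma)$ nor $F^A_{W,\Gamma,\frs}$. After such an isotopy, the flow carries $\Gamma$ to an embedded flow-graph $\Gamma_Y\subset Y$. The definition in \cite[Section 10.3]{Z} reads
\[
F^A_{W,\Gamma,\frs}=G_3\,G_2\,\frA_{\Gamma_Y}\,G_1 .
\]
The flow gives a homotopy between the two embeddings of the graph, so $j_*\psi(\Gamma_Y)=\psi(\Gamma)$. Proposition~\ref{prop:flow} now yields $F^A_{W,\Gamma,\frs}\simeq\bF_{W,\frs}(\psi(\Gamma))$.

We next verify Proposition~\ref{prop:module} in this case. For (1), commute $\Phi_w$ inwards in \eqref{eq:def} until it meets $A(c)$, and apply \eqref{eq:PhiA}. One of the two resulting terms is $\bF_{W,\frs}(\iota_wj_*c)$. The other contains $S_w^-\Phi_w$ if $w\in\ws_0$, and $\Phi_wS_w^+$ if $w\in\ws_1$. Both compositions vanish, since $\Phi_w\simeq S_w^+S_w^-$ and $S_w^-S_w^+\simeq0$. For (2) and (3), flow a generic representative of $h$, or the point $v$, down to $Y$, and apply \ref{Z2} and \ref{Z4}.

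\subsection{The general case}

\begin{proof}[Proof of Theorem~\ref{thm:A} and Proposition~\ref{prop:module}]
Let $W$ be any connected cobordism. Form $W'$ by removing two balls. Regard one new sphere as incoming and the other as outgoing, with basepoints $\zs=\{z_0,z_1\}$. Then $\Cl(W',\ws\cup\zs)=\Cl(W,\ws\cup\zs)$. Since $\CF^-(S^3,z_i)=R$, we also have $\Mor(W',\frs)=\Mor(W,\frs)$.

The maps $\Phi_{z_i}$ vanish. By Section~\ref{sec:ends}, the map $\bF_{W',\frs}$ therefore vanishes on $\im\iota_{z_0}+\im\iota_{z_1}$. By Lemma~\ref{lem:alg}(1), this is the kernel of the surjection $\int\colon\Cl(W,\ws\cup\zs)\to\Cl(W,\ws)$. (If $W$ is closed, then $\int=\iota_{z_0}=\iota_{z_1}$.) So we may define $\bF_{W,\frs}$ by
\[
\bF_{W',\frs}=\bF_{W,\frs}\circ\textstyle\int .
\]

Given $\Gamma$, isotope it off the balls. Form $\Gamma'\subset W'$ by joining each $z_i$ to an interior point of an edge of $\Gamma$. By \cite[Section 11.2]{Z}, $F^A_{W,\Gamma,\frs}\simeq F^A_{W',\Gamma',\frs}$. We have $H(\Gamma',\ws)=H(\Gamma,\ws)$, and $\theta_{\Gamma'}$ restricts to $\theta_\Gamma$ on this space. Also, $(\Gamma',\ws)$ is anchored in $W$ exactly when $(\Gamma,\ws)$ is. Lemma~\ref{lem:int} gives $\int\psi(\Gamma')=\psi(\Gamma)$, and hence $F^A_{W,\Gamma,\frs}\simeq\bF_{W,\frs}(\psi(\Gamma))$. Proposition~\ref{prop:module} passes from $W'$ to $W$, because $\int$ commutes with the three operations in its statement.

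Uniqueness follows from Lemma~\ref{lem:span}. In particular, $\bF_{W,\frs}$ is independent of our choices. Naturality follows from uniqueness and Theorem~\ref{thm:Z}. Finally, $F^B_{W,\Gamma,\frs}$ is the type-$A$ map of the graph with reversed cyclic orders \cite[Lemma 5.9]{HMZ}, and reversal transposes $\theta_\Gamma$.
\end{proof}

\section{The composition law}\label{sec:comp}

Let $W_1\colon(Y_0,\ws_0)\to(Y_1,\ws_1)$ and $W_2\colon(Y_1,\ws_1)\to(Y_2,\ws_2)$ be cobordisms with union $W$. Write $\ws_{ab}=\ws_a\cup\ws_b$ and $\ps=\ws_0\cup\ws_1\cup\ws_2$. Both $\Cl(W_1,\ws_{01})$ and $\Cl(W_2,\ws_{12})$ map to $\Cl(W,\ps)$, and we define
\[
c_2\circ c_1:=\textstyle\int c_2c_1\in\Cl(W,\ws_{02}).
\]
If $\Gamma=\Gamma_2\cup\Gamma_1$ is a graph in $W$, we write $x_1$ and $x_2$ for the parts of a chain $x$ in $\Gamma_1$ and $\Gamma_2$.

\begin{lem}\label{lem:glue}
For any forms $\theta_1$ on $H(\Gamma_1,\ws_{01})$ and $\theta_2$ on $H(\Gamma_2,\ws_{12})$,
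\[
\psi(\Gamma_2,\ws_{12},\theta_2)\circ\psi(\Gamma_1,\ws_{01},\theta_1)=\psi(\Gamma,\ws_{02},\theta),
\]
where
\begin{equation}\label{eq:glue}
\theta(x,y)=\theta_1(x_1,y_1)+\theta_2(x_2,y_2)+\sum_{w\in\ws_1}(\d_wx_1)(\d_wy_2).
\end{equation}
\end{lem}

\begin{proof}
Formula \eqref{eq:glue} defines a form on $H(\Gamma,\ps)=H(\Gamma_2,\ws_{12})\oplus H(\Gamma_1,\ws_{01})$, and this form satisfies the hypothesis of Lemma~\ref{lem:alg}(2). The pair $(\Gamma,\ps)$ is anchored exactly when $\Gamma_1$ and $\Gamma_2$ both are. So the product of the two elements on the left is $\psi(\Gamma,\ps,\theta)$. Apply Lemma~\ref{lem:int}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Lemma~\ref{lem:span} and bilinearity, we may take $c_a=\psi(\Gamma_a)$ for ribbon graphs $\Gamma_a$. The points of $\ws_1$ are vertices of $\Gamma$ of valence 2, and their contribution to \eqref{eq:theta} is the last sum in \eqref{eq:glue}. Thus Lemma~\ref{lem:glue} gives $c_2\circ c_1=\psi(\Gamma)$. The claim now follows from Theorem~\ref{thm:A} and the composition law in Theorem~\ref{thm:Z}.
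\end{proof}

\section{Classifying the graph cobordism maps}\label{sec:class}

In this section, homology has $\F$ coefficients.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
If $\Gamma$ is not anchored, then some component of $S$ has only free boundary circles. Their classes sum to zero, and $\psi(\Gamma)=0$. So assume that $\Gamma$ is anchored.

Since $i$ preserves each $\d_w$, its kernel $K$ lies in $H_1(S)$. By Lefschetz duality, the intersection pairing between $H_1(S,\ws)$ and $H_1(S,\d S\setminus\ws)$ is perfect. Hence a class $k\in H_1(S)$ has $\theta_\Gamma(k,-)=0$ exactly when it comes from $H_1(\d S\setminus\ws)$. This last group has the free circles as a basis. It injects into $H_1(S)$, because $H_2(S,\d S\setminus\ws)\cong H^0(S,\ws)=0$. Part (1) now follows from Lemma~\ref{lem:push}.

If $\psi(\Gamma)\neq0$, the same lemma gives
\[
\psi(\Gamma)=U^d\,[V_\Gamma,\bar\theta_\Gamma],\qquad 2d=|\ws|-\chi(\Gamma)-\dim V_\Gamma,
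\]
and shows that $\psi(\Gamma)$ determines $d$, $V_\Gamma$ and $\bar\theta_\Gamma$. This proves (2).

For (3), take the maps $\bF_{W,\frs}([V,\theta])$, where $V$ is a subspace of $H(W,\ws)$ and $\theta$ is a form on $V$. A $k$-dimensional subspace carries $2^{k(k-1)/2}$ forms. By Gauss's binomial theorem, the number of pairs $(V,\theta)$ is
\[
\sum_{k=0}^r2^{k(k-1)/2}\binom{r}{k}_{2}=\prod_{j=0}^{r-1}(1+2^j).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
Since $b_1(W)=0$, a class in $H(W,\ws)$ is determined by its boundary. So every free circle has class zero, and the first claim follows from Theorem~\ref{thm:C}(1).

Suppose there are no free circles. We have $K=H_1(S)$. By duality, $K^\perp$ is the kernel of $H_1(S,\ws)\to H_1(S,\d S)$, which is the image of $H_1(\d S,\ws)$. On such classes, $\theta_\Gamma$ can be computed in a collar of $\d S$. Hence $V_\Gamma$ and $\bar\theta_\Gamma$ depend only on the oriented 1-manifold $\d S$ with its marked points, and this is determined by the permutation. Apply Theorem~\ref{thm:C}(2).
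\end{proof}

\section{Universal relations}\label{sec:rel}

\subsection{Relations from the boundary}

\begin{proof}[Proof of Part (1) of Theorem~\ref{thm:E}]
Let $Z$ be a component of $\d W$. By Proposition~\ref{prop:module}(1), it suffices to show that $U\sum_{w\in\ws\cap Z}\Phi_w\simeq0$ on the complex of $Z$. By the chain rule, $\sum_w\Phi_w$ is the entrywise derivative $\d'$ of the matrix of $\d$ with respect to $U$. The homotopy class of $\d'$ is independent of the basis, as one sees by differentiating the equation $P\d_1=\d_2P$ for a change of basis $P$.

By Smith normal form, a finitely generated free complex over $\F[[U]]$ is a direct sum of complexes of rank 1 with zero differential, and complexes of rank 2 with $\d x=U^ky$. The same holds over $\F[U]$ for relatively $\Z$-graded complexes \cite[Lemmas 6.1 and 6.2]{HMZ}, and so for torsion $\Spin^c$ structures. On a summand of rank 2, we have $U\d'=k\d=\d J+J\d$, where $J(x)=kx$ and $J(y)=0$.
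\end{proof}

\subsection{Cobordisms with no further relations}

Suppose $W$ is connected, with boundary components $Z_1,\dots,Z_m$, where $m\ge1$. Suppose also that $\frs|_{\d W}$ is torsion. We abbreviate $\bF_{W,\frs}$ to $\bF$, and $\cN(W,\ws)$ to $\cN$.

Choose basepoints $z_j\in\ws\cap Z_j$, and arcs $t_j$ from $z_j$ to $z_m$ for $j<m$. Choose loops $a_1,\dots,a_b$ which form a basis of $H(W,\emptyset)$. Put
\[
t=t_1\cdots t_{m-1},\qquad a=a_1\cdots a_b,\qquad D=\iota_{Z_1}\cdots\iota_{Z_{m-1}}.
\]
Then $D(ta)=a$. Since $\sum_j\iota_{Z_j}=0$, Lemma~\ref{lem:alg}(1) gives $\cN=U\cdot\ker D$. Consider the condition
\begin{equation}\label{eq:star}
\bF(a)\notin U\cdot\Mor(W,\frs)\qquad\text{and}\qquad\bF(ta)\text{ is not $R$-torsion}.
\end{equation}

\begin{lem}\label{lem:crit}
If the loops $a_j$ lie in the outgoing boundary and \eqref{eq:star} holds, then $\ker\bF=\cN$.
\end{lem}

\begin{proof}
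Write $\cK=\ker\bF$, so that $\cN\subset\cK$. Consider the operators $\iota_w$ for $w\in\ws$, together with multiplication by each $a_j$. They square to zero, and they commute with one another and with $D$. By Proposition~\ref{prop:module}, they preserve $\cK$. Their common kernel is $R\cdot a$ on $\Cl(W,\ws)$, and $\F\cdot a$ on $\Cl(W,\ws)/U$. In either module, any non-zero element is sent to a non-zero element of the common kernel by some product of these operators.

Let $c\in\cK$. If $c\not\equiv0$ modulo $U$, we obtain an element of $\cK$ which is congruent to $a$ modulo $U$. This contradicts the first half of \eqref{eq:star}.

If $Dc\ne0$, we obtain $c'\in\cK$ with $Dc'=fa$, for some non-zero $f\in R$. Then $U(c'+fta)\in\cN\subset\cK$, so $Uf\cdot\bF(ta)=0$. This contradicts the second half of \eqref{eq:star}.

Thus $c$ is divisible by $U$ and $Dc=0$. As $\Cl(W,\ws)$ is free, $c\in U\cdot\ker D=\cN$.
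\end{proof}

\begin{proof}[Proof of Part (2) of Theorem~\ref{thm:E}]
Let $m$ be the prescribed total number of boundary components.

\emph{Step 1: An example with $b_1=0$ and one basepoint on each component.} If $m=1$, take $B^4\colon\emptyset\to S^3$. Here $t=a=1$, and $\bF(1)$ is the 0-handle map, which generates $\HF^-(S^3)\cong R$. So \eqref{eq:star} holds.

If $m\ge2$, let $Z=\Sigma(2,3,7)$. Its complex has a summand of rank 1, since $\HF^\infty(Z)\neq0$. It also has a summand with $\d x=Uy$; see the proof of \cite[Corollary E]{Z}. In particular, $\Phi\neq0$ on $\widehat{\HF}(Z)$. Let $W$ be the cobordism from $m-1$ disjoint copies of $Z$ to their connected sum, built from $m-2$ one-handles.

The trivalent graph in a connected sum cobordism induces a homotopy equivalence \cite[Proposition 5.2]{HMZ}. By composing such cobordisms, we find a tree $\Gamma\subset W$ whose map $E$ is a homotopy equivalence. (For $m=2$, take the identity cobordism.) We have $\psi(\Gamma)\equiv t$ modulo $U$, and $D\psi(\Gamma)=1=Dt$. Hence $\psi(\Gamma)+t\in\cN$, and so $\bF(t)\simeq E$. This is not torsion. By Proposition~\ref{prop:module}(1),
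\[
\bF(1)=\bF(Dt)\simeq E\circ(\Phi\otimes\dots\otimes\Phi).
\]
This map is non-zero on $\widehat{\HF}$, so it is not a multiple of $U$. Thus \eqref{eq:star} holds.

\emph{Step 2: Turning ends around.} A boundary component $Z_j$ can be moved to the other side of $W$. To do so, take a disjoint union with an identity cobordism, and compose with a cylinder $[0,1]\times Z_j$ which has both ends on one side and carries product arcs. This only adds a collar to $(W,\Gamma)$. So $\psi(\Gamma)$ is unchanged, and the sum in the composition law has one term. By Lemma~\ref{lem:span}, the new map $\bF$ is the old one followed by an $R$-linear map. The same is true with old and new exchanged. Hence neither $\ker\bF$ nor condition \eqref{eq:star} is affected. We use this to make all ends outgoing.

\emph{Step 3: Adding basepoints.} By Proposition~\ref{prop:module}(3), adding a basepoint $v$ composes $\bF(a)$ and $\bF(ta)$ with $S_v^+$. This map has the left inverse $S_v^-A_\lambda$, so \eqref{eq:star} persists.

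\emph{Step 4: Increasing $b_1$.} Form $W^+$ by attaching a 1-handle with both feet on $Z_m$. Let $\gamma\subset Z_m\#(S^1\times S^2)$ be a loop which runs once over the handle. With product arcs, the handle cobordism induces the 1-handle map $G_1$, because the graph action of an arc only moves a basepoint \cite[Theorem 14.11]{Z}. The composition law and Proposition~\ref{prop:module}(2) give
\[
\bF_{W^+}(\gamma c)\simeq A_\gamma\,G_1\,\bF_W(c)\qquad\text{for }c\in\Cl(W,\ws).
\]
Let $G_3$ be the 3-handle map for the belt sphere. We claim that $G_3A_\gamma G_1\simeq\id$. Recall that $G_1(\xs)=\xs\times\theta^+$, and that $G_3$ extracts the coefficient of $\theta^-$, where $\theta^\pm$ are the two intersection points in the handle region. By the proof of \cite[Proposition 8.5]{Z}, for long necks the only index 1 classes from $\xs\times\theta^+$ to a generator $\ys\times\theta^-$ with holomorphic representatives are the two bigons in that region. They have $\ys=\xs$, and each has one representative. Their $\alpha$-boundaries are complementary arcs of a circle which $\gamma$ crosses once. So exactly one of them has odd weight, which proves the claim. Consequently \eqref{eq:star} holds for $W^+$, with $a$ replaced by $\gamma a$.

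We repeat Steps 3 and 4 as often as needed, and apply Lemma~\ref{lem:crit}. Finally, we use Step 2 to make the prescribed ends incoming. For $m=1$, the resulting manifold is $\natural^{b_1}(S^1\times B^3)$.
\end{proof}

\section{Graphs without ribbon structures}\label{sec:free}

In this section we use the coefficients of Theorem~\ref{thm:F}, so that $\bF_{W,\frs}$ vanishes on $\cN(W,\ws)$. For a graph $\Gamma\subset W$, let $L_\Gamma\subset H(\Gamma,\ws)$ be the common kernel of the functionals $\d_Z$.

\begin{lem}\label{lem:change}
The map $\bF_{W,\frs}(\psi(\Gamma,\ws,\theta))$ depends on the form $\theta$ only through its restriction to $L_\Gamma$.
\end{lem}

\begin{proof}
Two forms with the same restriction differ by an alternating form which vanishes on $L_\Gamma\times L_\Gamma$. Such an alternating form is a sum of terms $\d_Z\wedge\eta$. By Lemma~\ref{lem:alg}(3), adding one such term changes $\psi(\Gamma,\ws,\theta)$ by an element of $U\cdot\im\iota_Z$.
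\end{proof}

\begin{proof}[Proof of Part (1) of Theorem~\ref{thm:F}]
Order $\ws$ so that basepoints on the same boundary component are consecutive. Put
\[
\tau(x,y):=\sum_{w<w'}(\d_wx)(\d_{w'}y).
\]
Since $\binom n2\equiv n/2\pmod 2$ for even $n$, this is a form on $H(\Gamma,\ws)$. We define
\[
F^\circ_{W,\Gamma,\frs}:=\bF_{W,\frs}(\psi(\Gamma,\ws,\tau)).
\]

Suppose $x\in L_\Gamma$. If $Z$ has two basepoints, then $\d_wx$ has the same value $x_Z$ at both. Pairs of basepoints on different components $Z$ and $Z'$ contribute $(\d_Zx)(\d_{Z'}y)=0$ to $\tau(x,y)$. So on $L_\Gamma$ we have
\begin{equation}\label{eq:tau}
\tau(x,y)=\sum_{|\ws\cap Z|=2}x_Zy_Z .
\end{equation}
This does not involve the ordering. By Lemma~\ref{lem:change}, $F^\circ$ is independent of the ordering, and hence is a diffeomorphism invariant. For a disjoint union, list the basepoints of one cobordism before those of the other. Then $\tau$ is an orthogonal sum, and $F^\circ$ is a tensor product. Modulo $U$, the element $\psi(\Gamma,\ws,\theta)$ does not depend on $\theta$, so $F^\circ$ agrees with $F^A$ after setting $U=0$.

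Suppose $\Gamma$ is a disjoint union of arcs with endpoints in $\ws$. Consider the auxiliary graph whose vertices are the components of $\d W$, and whose edges are the arcs. Its cycle space is $L_\Gamma$. Its vertices have valence at most 2, so $L_\Gamma$ has a basis of pairwise disjoint circles. By \eqref{eq:theta} and \eqref{eq:tau}, distinct circles are orthogonal for both $\theta_\Gamma$ and $\tau$. On the diagonal, both forms equal $q$. Lemma~\ref{lem:change} now gives $F^\circ\simeq F^A$.

It remains to prove the composition law. We use the notation of Section~\ref{sec:comp}. Order each of $\ws_0$, $\ws_1$ and $\ws_2$, keeping basepoints on the same component consecutive. For $a<b$, order $\ws_{ab}$ by listing $\ws_a$ and then listing $\ws_b$ in reverse. Let $\tau_{ab}$ be the resulting form.

For $x\in H(\Gamma,\ws_{02})$ and $w\in\ps$, let $x_w$ be the coefficient of $w$ in the boundary of $x_1$ or $x_2$, whichever is defined. The two agree if $w\in\ws_1$. The sum $\epsilon(x)=\sum_{w\in\ws_a}x_w$ is independent of $a$. Put $s_a(x,y)=\sum x_wy_{w'}$, summed over $w<w'$ in $\ws_a$. Evaluated on the appropriate parts of $x$ and $y$, the form $\tau_{ab}$ equals
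\[
s_a(x,y)+s_b(y,x)+\epsilon(x)\epsilon(y).
\]
Moreover,
\[
s_1(x,y)+s_1(y,x)+\sum_{w\in\ws_1}x_wy_w=\epsilon(x)\epsilon(y).
\]
It follows that substituting $\theta_1=\tau_{01}$ and $\theta_2=\tau_{12}$ in \eqref{eq:glue} gives $\theta=\tau_{02}$. The composition law follows from Lemma~\ref{lem:glue} and Theorem~\ref{thm:B}.
\end{proof}

\begin{proof}[Proof of Part (2) of Theorem~\ref{thm:F}]
Let $\ws=\{w_1,w_2,w_3\}$ be equally spaced points on a great circle of $S^3$. View $B^4$ as a cobordism from $\emptyset$ to $(S^3,\ws)$, and let $\Gamma$ be the cone on $\ws$.

The map $\bF\colon\Cl(B^4,\ws)\to\HF^-(S^3,\ws)$ is injective by Theorem~\ref{thm:E}(2). By Proposition~\ref{prop:module}, it sends $c$ to $A(c)S_{w_1}^+S_{w_2}^+(1)$. Two applications of \eqref{eq:split} show that it is surjective. It remains an isomorphism after tensoring with $\F[[U]]$.

Let $x$ and $y$ be the classes of arcs from $w_3$ to $w_1$ and to $w_2$, so that $yx=xy+U$. Any invariant of $(B^4,\Gamma)$ has the form
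\[
\bF(c_0+c_1x+c_2y+c_3xy).
\]
A rotation of $B^4$ preserves $\Gamma$, fixes $w_3$, and exchanges $w_1$ with $w_2$. It changes the constant coefficient from $c_0$ to $c_0+Uc_3$. Diffeomorphism invariance therefore forces $c_3=0$.

On the other hand, $\psi(\Gamma)\equiv xy$ modulo $U$ for either ribbon structure. Since $\HF^-/U\cdot\HF^-$ injects into $\widehat{\HF}$, the invariant cannot agree with $F^A$ after setting $U=0$.
\end{proof}

\end{document}
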